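\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\nklt}{\operatorname{nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Alb}{\operatorname{Alb}}
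\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[Surjectivity and local stability of quasi-Albanese morphisms]{Surjectivity and local stability of quasi-Albanese morphisms for anti-nef log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-Albanese morphism of the klt locus of a log canonical pair with nef anti-log canonical class is surjective and locally stable, and that all its fibers are connected. The pair may be projective, compact K\"ahler, or in Fujiki's class $\cC$. After base change by an isogeny, the morphism extends to a proper locally stable family over a smooth toric compactification of its target.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,D_X)$ be a complex projective pair with $-(K_X+D_X)$ nef. If the pair is klt, its Albanese morphism is a locally constant fibration, by Cao \cite{Cao19} and Matsumura--Wang \cite{MW21}. If it is only log canonical, Zhang \cite{Zha05} showed that the Albanese morphism is surjective with connected fibers, and Bernasconi, Filipazzi, Patakfalvi and Tsakanikas \cite{BFPT24} showed that it is locally stable, although isotriviality can fail. The K\"ahler klt case is treated by Matsumura, Wang, Wu and Zhang \cite{MWWZ25}. For log canonical pairs in Fujiki's class $\cC$, that is, on compact varieties bimeromorphic to K\"ahler manifolds, Fu, Guo, Song and Wang \cite{FGSW26} proved that the Albanese map of a smooth model is surjective with connected fibers.

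This paper is about the logarithmic version of these results. A \emph{semi-torus} is a commutative complex Lie group $G$ given as an extension
\[0\to T\to G\to A\to 0\]
of a compact complex torus $A$ by $T\cong(\Cc^*)^d$. For a log canonical pair $(X,D_X)$ in class $\cC$, we write $X^0:=X\setminus\nklt(X,D_X)$ for the klt locus. Integration of logarithmic one-forms gives the \emph{quasi-Albanese morphism} $\alpha:X^0\to G$ to a semi-torus (see Section \ref{sec:alb}). For projective $X$, it is the morphism introduced by Iitaka \cite{Iit76}.

We call a dominant morphism $g:(V,\Delta)\to Z$ from a pair to a manifold \emph{locally stable} if, for every reduced simple normal crossing (snc) divisor $\Lambda$ on an open subset $U\subset Z$, the pair $(V,\Delta+g^*\Lambda)$ is log canonical over $U$. For algebraic morphisms this is Koll\'ar's notion \cite[Corollary 4.55]{Kol23}.

Our starting point is a theorem of Zhu.

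\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Zhu25}}]\label{thm:zhu}
If $(X,D_X)$ is projective and log canonical and $K_X+D_X\sim_{\Qq}0$, then $\alpha:(X^0,D_X|_{X^0})\to G$ is locally stable, is surjective in codimension one, and has irreducible general fibers.
\end{thm}

In \cite[Introduction]{Zhu25}, Zhu expects his results to hold when $-(K_X+D_X)$ is only nef. The sequel \cite{Zhu26} stays with projective Calabi--Yau pairs; it studies their dual complexes and the case where $\alpha$ is proper in codimension one.

We prove the expected extension, with a stronger conclusion and without projectivity. Nefness can also be weakened. Following Choi and Park \cite{CP16}, we call $(X,D_X)$ \emph{potentially log canonical} if $-(K_X+D_X)$ is pseudo-effective and
\begin{equation}\label{eq:plc}
\sigma_Q\bigl(-(K_X+D_X)\bigr)\leq a(Q,X,D_X)+1
\end{equation}
for every prime divisor $Q$ over $X$. Here $\sigma_Q$ is the asymptotic order of vanishing and $a(Q,X,D_X)$ is the discrepancy. Such a pair is log canonical. Since $\sigma_Q$ vanishes on nef classes, every log canonical pair with $-(K_X+D_X)$ nef is potentially log canonical.

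\begin{thm}\label{thm1}
Let $(X,D_X)$ be a log canonical pair in class $\cC$. Assume that $-(K_X+D_X)$ is nef or, more generally, that $(X,D_X)$ is potentially log canonical. Then the quasi-Albanese morphism $\alpha:X^0\to G$ has the following properties.
\begin{enumerate}
\item $\alpha$ is surjective.
\item Every fiber of $\alpha$ is connected, and a general fiber is irreducible.
\item $\alpha:(X^0,D_X|_{X^0})\to G$ is locally stable. It is flat, and all its fibers are reduced and semi-log canonical.
\end{enumerate}
\end{thm}

Parts (1) and (2) go beyond Theorem \ref{thm:zhu} already for projective Calabi--Yau pairs. The bound \eqref{eq:plc} is optimal: if its right-hand side is multiplied by any constant greater than $1$, then $\alpha$ need not even be dominant. Also, special fibers can be reducible. See Example \ref{exa}.

We next extend $\alpha$ across the non-klt locus. A smooth complete fan $\Sigma$ for $T$, with toric variety $T_\Sigma$, gives a compactification
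\[G\subset G_\Sigma:=G\times^TT_\Sigma,\qquad H:=G_\Sigma\setminus G .\]
For projective Calabi--Yau pairs and $T_\Sigma=(\Pp^1)^d$, Zhu \cite[Theorem 1.4]{Zhu25} found a crepant birational contraction $W\dashrightarrow X$ such that $W$ maps to $G_\Sigma$ and is locally stable over $G$. We obtain a model with a morphism to $X$, and we control its singularities over $H$ as well.

\begin{thm}\label{thm2}
Let $(X,D_X)$ and $\alpha$ be as in Theorem \ref{thm1}, and let $\Sigma$ be any smooth complete fan. There is a projective bimeromorphic morphism $\mu:W\to X$ such that $(W,D_W:=\mu_*^{-1}D_X+\Ex(\mu))$ is $\Qq$-factorial dlt, $K_W+D_W=\mu^*(K_X+D_X)$, and the following hold.
\begin{enumerate}
\item $\alpha$ induces a surjective morphism $g:W\to G_\Sigma$ with connected fibers.
\item $\mu^{-1}(X^0)=W\setminus\lf D_W\rf$, and the vertical part of $D_W$ is the reduced divisor $g^{-1}H$.
\item For every reduced snc divisor $\Lambda$ on an open subset $U\subset G_\Sigma$, the sub-pair
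\[(W,D_W+g^*(\Lambda-H))\]
is sub-lc over $U$. In particular, $g:(W,D_W)\to G_\Sigma$ is locally stable over $G$, and its discriminant is $H$.
\end{enumerate}
\end{thm}

By (2), $W\setminus\lf D_W\rf$ is a proper modification of $X^0$, so $g$ restricts to its quasi-Albanese morphism.

For a suitable fan, the family becomes locally stable everywhere after an isogeny. Multiplication by an integer $m>0$ on $G$ extends to a finite morphism $[m]:G_\Sigma\to G_\Sigma$, \'etale over $G$.

\begin{thm}\label{thm3}
Let $(X,D_X)$ and $\alpha$ be as in Theorem \ref{thm1}. There are a smooth projective fan $\Sigma$ and an integer $m>0$ with the following property. Let $\gamma:\Gamma\to X$ be the normalized graph of $X\dashrightarrow G_\Sigma$, let $g':X'\to G_\Sigma$ be the normalized base change of $\Gamma\to G_\Sigma$ by $[m]$, and let $D'$ be the pullback to $X'$ of the horizontal part of $\gamma_*^{-1}D_X+\Ex(\gamma)$. Then
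\[g':(X',D')\to G_\Sigma\]
is proper and locally stable, with connected fibers. If $X$ is projective or $(X,D_X)$ is $\Qq$-factorial dlt, then $g'$ is flat with semi-log canonical fibers.
\end{thm}

The space $X'$ contains $X^0\times_{G,[m]}G$ as a dense open subset. We give two applications. The first extends the local stability theorem of \cite{BFPT24} to the K\"ahler setting. The second should be compared with \cite[Theorem 1.6]{Zhu25} and \cite[Corollary 1.2]{Zhu26}, where the Calabi--Yau condition is an assumption.

\begin{cor}\label{cor1}
Let $(X,D_X)$ be as in Theorem \ref{thm1}. The Albanese morphism $(X,D_X)\to\Alb(X)$ is surjective, equidimensional and locally stable, with connected fibers. If $X$ is projective or Cohen--Macaulay, it is flat with semi-log canonical fibers.
\end{cor}

\begin{cor}\label{cor2}
Let $(X,D_X)$ be as in Theorem \ref{thm1}. Then $\dim G\leq\dim X$. If equality holds, then $\alpha$ is an isomorphism, $D_X$ is reduced, $K_X+D_X\sim0$, and the action of $G$ on itself extends to $X$.
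\end{cor}

The proof in \cite{Zhu25} runs a minimal model program (MMP) over the compactification of $G$, and uses abundance in numerical dimension zero and the canonical bundle formula. We use instead the inequality
\[\ord_Q\alpha^*\Omega_G\leq a(Q,X,D_X),\]
where $\Omega_G$ is an invariant volume form and $Q$ is any vertical divisor over $X$ (Theorem \ref{thm:key}). It treats $G$ and its boundary at the same time. We run the MMP only over $X$, and that part needs no positivity (Proposition \ref{prop:model}).

Several ideas come from earlier work. The comparison of a pseudo-effective relative adjoint class with an exceptional divisor appears in \cite{Zha05,LTZZ10} and \cite[Theorem 3.2]{Zhu25}. Positivity of the canonical class of the foliation defined by a fibration is used in \cite{CP19}. To pass from projective to K\"ahler varieties we use the maximal rationally connected fibration and the results of Ou \cite{Ou25} and Claudon--H\"oring \cite{CH24}, following \cite{MWWZ25,FGSW26}; see also \cite{FW26}. The fan in Theorem \ref{thm3} is chosen as in the weak semistable reduction of Abramovich and Karu \cite{AK00}.

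Section 2 collects the definitions and the positivity statements. Section 3 contains the proofs of the results stated above.

\section{Preparations}

A variety is an irreducible reduced complex space. A pair $(X,D_X)$ consists of a normal variety and an effective $\Qq$-divisor such that $K_X+D_X$ is $\Qq$-Cartier. We say sub-pair and sub-lc when the divisor need not be effective. Our terminology is that of \cite{KM98,Kol13}. We use the basic facts about pairs in the analytic category: the negativity lemma, adjunction, rationality of klt singularities, and the description of lc centers of dlt pairs. See \cite{Fuj22,DHP24} for this setting. On a compact variety, $\Qq$-factoriality and the words ``prime divisor over $X$'' refer to globally defined divisors and modifications.

A fibration is a proper surjective morphism with connected fibers. Given a proper morphism $f:Y\to Z$, a prime divisor $Q\subset Y$ is horizontal if $f(Q)=f(Y)$, vertical otherwise, and $f$-exceptional if $f(Q)$ has codimension at least two in $f(Y)$. For a divisor $E$, we write $E^h$, $E^v$ and $E_+$ for its horizontal, vertical and positive parts. For a modification $\mu$, the sum of the exceptional prime divisors is $\Ex(\mu)$.

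A \emph{K\"ahler model} of a compact variety $X$ is a resolution $\pi:Y\to X$ with $Y$ K\"ahler. If $X$ is in class $\cC$, then every modification of $X$ is dominated by a K\"ahler model, and images and generically finite covers of $X$ are in class $\cC$. For any resolution $\pi:Y\to X$ of a pair we set
\[K_Y+B_Y=\pi^*(K_X+D_X),\qquad L_Y=-(K_Y+B_Y).\]
On a compact K\"ahler manifold we identify divisors and line bundles with their classes in $H^{1,1}(Y,\Rr)$ when discussing positivity. We call $-(K_X+D_X)$ nef (resp. pseudo-effective) if $L_Y$ is so on a K\"ahler model.

We need the MMP only in the following form.

\begin{thm}[{\cite{BCHM10}, \cite[Theorem 1.4]{DHP24}; see also \cite{Fuj22}}]\label{thm:mmp}
Let $Y\to X$ be a projective bimeromorphic morphism of normal compact varieties, and let $(Y,\Delta)$ be a $\Qq$-factorial klt pair. Then there is a $(K_Y+\Delta)$-MMP over $X$ which terminates with a minimal model over $X$.
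\end{thm}

\subsection{Quasi-Albanese morphisms}\label{sec:alb}

Let $G$ be a semi-torus and let $\Sigma$ be a smooth complete fan. The pair $(G_\Sigma,H)$ is log smooth, and the invariant one-forms on $G$ trivialize $\Omega^1_{G_\Sigma}(\log H)$. The subgroup $\pi_1(G)\subset\Lie G$ spans $\Lie G$ over $\Cc$, because this holds for $T$ and for $A$.

\begin{lem}\label{lem:descent}
Let $\pi:Y\to V$ be a resolution of a variety with rational singularities. Every morphism from $Y$ to a semi-torus $G$ factors through $V$.
\end{lem}
\begin{proof}
The exponential sequence and $R^1\pi_*\Oo_Y=0$ give $R^1\pi_*\Zz=0$. Hence the morphism lifts to $\Lie G$ near each fiber of $\pi$. The fibers are compact and connected, so it is constant on them. Since $V$ is normal, it descends.
\end{proof}

Let $(X,D_X)$ be an lc pair in class $\cC$. Choose a K\"ahler model $\pi:Y\to X$ on which $S=\pi^{-1}\nklt(X,D_X)$ is an snc divisor. Then
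\[G=H^0(Y,\Omega^1_Y(\log S))^\vee/H_1(Y\setminus S,\Zz)\]
is a semi-torus with $A=\Alb(Y)$, and integration defines a morphism $Y\setminus S\to G$ which extends to a meromorphic map $Y\dashrightarrow G_\Sigma$ \cite{Iit76,NW14,KR24}. By Lemma \ref{lem:descent} it descends to the quasi-Albanese morphism $\alpha:X^0\to G$. Up to translation, $\alpha$ does not depend on the choices.

We call a morphism from $X^0$ to a semi-torus $G$ \emph{admissible} if it extends to a meromorphic map $X\dashrightarrow G_\Sigma$. This does not depend on $\Sigma$. We call it \emph{primitive} if, in addition, $\pi_1(X^0)\to\pi_1(G)$ is surjective. The quasi-Albanese morphism is primitive by construction. The Albanese torus $\Alb(X)$ is the quotient of $\Alb(Y)$ by the smallest subtorus for which the induced map is constant on the fibers of $\pi$. Hence $X^0\to\Alb(X)$ is primitive too.

For a nonzero meromorphic $k$-form $\Omega$ on a manifold $Y$ and a prime divisor $Q\subset Y$, let $\ord_Q\Omega$ be the smallest order along $Q$ of a coefficient of $\Omega$ in a local frame of $\Omega^k_Y$. Set $\di_Y\Omega=\sum_Q(\ord_Q\Omega)Q$. On a normal variety, $\di\Omega$ is defined using the smooth locus. Since logarithmic forms pull back to logarithmic forms,
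\begin{equation}\label{eq:log}
\ord_Q\Omega\geq-1\quad\text{if $\Omega$ is the pullback of a logarithmic form on a log smooth pair.}
\end{equation}

\begin{exa}\label{exa}
(1) Let $C$ be a curve of genus two and let $X=\Pp_C(\Oo_C\oplus M)$, where $\deg M=e>2$. Let $C_0$ be the negative section and $F$ a fiber. Then
\[-K_X\equiv(1+\tfrac2e)C_0+(1-\tfrac2e)(C_0+eF),\]
and $C_0+eF$ is nef. Since $(X,C_0)$ is lc, we get $\sigma_Q(-K_X)\leq(1+\frac2e)(a(Q,X,0)+1)$ for all $Q$. The image of the Albanese morphism is a curve in an abelian surface. As $e$ can be arbitrarily large, \eqref{eq:plc} is optimal.

(2) (cf. \cite[Section 2.2]{Zhu25}) Let $X=\Pp^2$, and let $D_X$ be the sum of the line at infinity and the conic $xy=1$. Then $\alpha=1-xy:X^0\to\Cc^*$, and the fiber over $1$ is reducible. On the normalized graph, the fiber over $\infty$ has multiplicity two. So the base change in Theorem \ref{thm3} is necessary.
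\end{exa}

\subsection{Locally stable morphisms}

\begin{lem}\label{lem:fibers}
Let $g:(V,\Delta)\to Z$ be locally stable, and let $V_t$ be a nonempty fiber.
\begin{enumerate}
\item If $g$ is algebraic or $V$ is Cohen--Macaulay, then $g$ is flat and $(V_t,\Delta|_{V_t})$ is slc. In particular, $V_t$ is reduced, and $\Supp\Delta$ contains no component of $V_t$ and no codimension one component of its singular locus.
\item If $V$ is Cohen--Macaulay and $V_t$ is compact and connected, then $V_t\setminus\lf\Delta\rf$ is nonempty and connected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The algebraic case is \cite[Definition--Theorem 4.7 and Corollary 4.55]{Kol23}. We recall the argument in the Cohen--Macaulay case, where it applies to analytic spaces. Let $g_1,\dots,g_q$ be the pullbacks of coordinates centered at $t$, and put $V_j=(g_1=\dots=g_j=0)$. We show by induction that $V_j$ is Cohen--Macaulay of codimension $j$ and that $(V_j,\Delta|_{V_j}+\sum_{i>j}\di g_i|_{V_j})$ is slc. For $j=0$ this is the assumption.

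Assume it for $j$. Then $V_{j+1}$ is a Cartier divisor on $V_j$ contained in the boundary. Hence it is Cohen--Macaulay and generically reduced, so it is reduced. A general transversal slice at a codimension one point of $V_{j+1}$ is an slc surface germ with a Cartier curve in its boundary. By the classification of these germs (see \cite[Sections 2.1--2.2]{Kol23}), either the curve and the surface are smooth, or the curve has a node which the rest of the boundary avoids. Adjunction now gives the assertion for $j+1$. Thus $g_1,\dots,g_q$ is a regular sequence, $g$ is flat, and the fiber is slc.

(2) The fiber $V_t$ is Cohen--Macaulay. By Hartshorne's connectedness theorem \cite{Har62}, any two of its components are joined by a chain of components in which consecutive members meet in codimension one. By (1), $\lf\Delta\rf$ contains none of these components and none of these intersections. An irreducible space stays connected after removing a proper analytic subset, so (2) follows.
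\end{proof}

\subsection{Potentially log canonical pairs}

Let $\xi$ be a pseudo-effective class on a compact K\"ahler manifold $Y$ and let $Q$ be a prime divisor over $Y$. We denote by $\sigma_Q(\xi)$ Boucksom's minimal multiplicity along $Q$ of the pullback of $\xi$ to a K\"ahler model containing $Q$ \cite[Section 3]{Bou04}. The function $\sigma_Q$ is nonnegative, subadditive and lower semicontinuous. It vanishes on nef classes, and $\sigma_Q(J)\leq\ord_QJ$ for an effective divisor $J$. If $\xi$ is big, then $\sigma_Q(\xi)$ is the generic Lelong number along $Q$ of the pullback of a positive current with minimal singularities in $\xi$.

\begin{lem}\label{lem:plc}
Let $(X,D_X)$ be a potentially lc pair in class $\cC$.
\begin{enumerate}
\item Let $Y$ be a K\"ahler model and $\omega$ a K\"ahler class on $Y$. There are a K\"ahler model $\nu:Y'\to Y$ and an effective $\Rr$-divisor $J$ on $Y'$ such that $\nu^*(L_Y+\omega)-J$ is nef, and $B_{Y'}+J$ has snc support and coefficients at most $1$.
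\item Let $\rho:X'\to X$ be a generically finite surjective morphism from a normal compact variety. If the crepant pullback $D_{X'}$, given by $K_{X'}+D_{X'}=\rho^*(K_X+D_X)$, is effective, then $(X',D_{X'})$ is potentially lc.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $L_Y$ is nef, take a log resolution and $J=0$. In general, let $\Theta_0$ be a positive current with minimal singularities in the big class $L_Y+\omega/2$. Demailly's regularization \cite{Dem92} gives a positive current $\Theta\in L_Y+\omega$ with analytic singularities, no more singular than $\Theta_0$. On a suitable log resolution, $\nu^*\Theta$ is the sum of an effective $\Rr$-divisor $J$ and a positive current with bounded potentials. The class of the latter is nef. For every prime divisor $Q\subset Y'$,
\[\mult_QJ\leq\sigma_Q(L_Y+\omega/2)\leq\sigma_Q(L_Y)\leq1-\mult_QB_{Y'}.\]

(2) Keep the notation of (1), and let $Q$ be a prime divisor on a K\"ahler model of $X'$ mapping to $Y'$. By the logarithmic ramification formula, the crepant pullback of $(Y',B_{Y'}+J)$ is sub-lc. Omitting pullbacks from the notation, we get $\sigma_Q(L_Y+\omega)\leq\ord_QJ\leq a(Q,X',D_{X'})+1$. Now let $\omega$ tend to $0$.
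\end{proof}

\subsection{Positivity}

The first lemma is a standard rigidity property of exceptional divisors.

\begin{lem}\label{lem:rigid}
Let $\pi:Y\to X$ be a K\"ahler model of a normal compact variety, and let $F$ be an $\Rr$-divisor on $Y$ with $\pi_*F\leq0$. If $\Theta$ is a closed positive current in the class of $F$, then $\Theta=[F]$. In particular, if $F$ is pseudo-effective, then $F\geq0$ and $\pi_*F=0$.
\end{lem}
\begin{proof}
Write $\Theta=[F]+dd^cu$ with $u\in L^1(Y)$. On the open set where $\pi$ is an isomorphism, $dd^cu\geq0$. The complement of this set in $X$ has codimension at least two, so $u$ extends to a plurisubharmonic (psh) function on $X$ \cite{GR56}. Since $X$ is compact, $u$ is constant.
\end{proof}

Let $f:Y\to Z$ be a fibration between compact K\"ahler manifolds, and let $k=\dim Z$. Let $\Ram(f)$ be the divisor of zeros of $f^*K_Z\to\Omega_Y^k$, and set
\[K_f:=K_Y-f^*K_Z-\Ram(f).\]
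Outside a set of codimension at least two, the saturated subsheaf $T_f=\ker(df)\subset T_Y$ is an integrable subbundle. There $f^*K_Z+\Ram(f)$ is the determinant of its conormal bundle, so $K_f=\det T_f^\vee$. If $\nu:Y'\to Y$ is a K\"ahler model, then $\nu_*K_{f\circ\nu}=K_f$.

\begin{thm}[{\cite{BP10}, \cite[Theorem 3.5]{Cao17}}]\label{thm:bergman}
Let $f:Y\to Z$ be a fibration between K\"ahler manifolds, not necessarily compact. Let $L$ be a line bundle with a singular metric whose local weights $\varphi$ are psh. For a section $u$ of $mK_{Y_z}+L|_{Y_z}$, put $\|u\|^{2/m}=\int_{Y_z}|u|^{2/m}e^{-\varphi/m}$. Assume that a general fiber carries a section $u\neq0$ with $\|u\|<\infty$. Then $mK_{Y/Z}+L$ has a singular metric with psh local weights $\psi$, given on general fibers by
\begin{equation}\label{eq:bergman}
\psi(y)=\sup\{\log|u(y)|^2 : \|u\|\leq1\}.
\end{equation}
\end{thm}

\begin{lem}\label{lem:pos1}
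Let $f:Y\to Z$ be a fibration between compact K\"ahler manifolds. Let $\Delta$ be a $\Qq$-divisor with snc support and coefficients in $[0,1)$, let $M$ be a $\Qq$-line bundle, and let $\theta\in H^{1,1}(Z,\Rr)$. Assume that
\begin{itemize}
\item the class $M+f^*\theta$ contains a smooth semipositive form, and
\item for some $m>0$, $L=m(\Delta+M)$ is a line bundle and $mK_Y+L$ has a nonzero section on a general fiber.
\end{itemize}
Then $K_f+\Delta+M+f^*\theta$ is pseudo-effective.
\end{lem}
\begin{proof}
If $\dim Y=\dim Z$, then $K_f=0$ and the claim is clear. Otherwise, represent $\theta$ by a smooth form, and choose a smooth metric on $M$ whose weights satisfy $dd^c\varphi_M+f^*\theta\geq0$. Give $L$ the weights $\varphi=m(\log|s_\Delta|^2+\varphi_M)$. They are locally bounded above, and $e^{-\varphi/m}$ is integrable on general fibers.

Let $Z_0$ be the set of regular values of $f$. On a ball in $Z_0$, write $\theta=dd^c\rho$ and apply Theorem \ref{thm:bergman} to $\varphi+m\rho\circ f$. Adding $m\rho\circ f$ to $\varphi$ adds the same function to \eqref{eq:bergman}. So, after subtracting $m\rho\circ f$, the resulting metrics glue to a metric on $mK_f+L$ over $f^{-1}Z_0$. Its weights $\psi$ satisfy $dd^c\psi+mf^*\theta\geq0$ and are given by \eqref{eq:bergman} almost everywhere.

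Consider any point of $Y$ at which $T_f$ is a subbundle. By Frobenius' theorem, it is the center of a coordinate polydisc $P_1\times P_2$, with coordinates $(x,w)$, on which $T_f$ is spanned by the $\partial/\partial w_i$. Then $f$ depends only on $x$, and $dw=\bigwedge_idw_i$ is a frame of $K_f$. If $f(x)\in Z_0$, then $\{x\}\times P_2$ is open in the fiber over $f(x)$. Write a section on this fiber as $u=u_0(w)(dw)^{\otimes m}$ in a frame of $L$. For $w\in\frac12P_2$, the mean value inequality gives
\[|u_0(w)|^{2/m}\leq C\int_{P_2}|u_0|^{2/m}\leq C'\|u\|^{2/m},\]
with $C'$ independent of $x$ and $u$. Thus $\psi$ is bounded above near the chosen point, and it extends across $Y\setminus f^{-1}Z_0$ there with the same curvature bound. The remaining set has codimension at least two, so $\psi$ extends to $Y$. The current $\frac1mdd^c\psi+f^*\theta$ is positive and lies in the required class.
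\end{proof}

\begin{lem}\label{lem:pos2}
Let $r:Y\to V$ be a fibration between compact K\"ahler manifolds such that every holomorphic two-form on $Y$ is pulled back from $V$. Let $\Delta$ be an $\Rr$-divisor with snc support and coefficients in $[0,1]$, and let $\beta$ be a nef class. If $K_Y+\Delta+\beta$ is pseudo-effective on general fibers, then $K_r+\Delta+\beta$ is pseudo-effective.
\end{lem}
\begin{proof}
We first show that classes of the form $M+r^*\theta$, with $M$ a $\Qq$-line bundle and $\theta\in H^{1,1}(V,\Rr)$, are dense in the K\"ahler cone. This is the argument of Claudon and H\"oring \cite{CH24}. Approximate a K\"ahler class by $\xi\in H^2(Y,\Qq)$. By assumption $\xi=\kappa+r^*b$, where the $(1,1)$-part $\kappa$ is K\"ahler and $b\in H^2(V,\Rr)$. Let $e=\dim Y-\dim V$. Then $c=r_*\xi^e=r_*\kappa^e$ is a positive rational number, and
\[r_*\xi^{e+1}=r_*\kappa^{e+1}+(e+1)c\,b .\]
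Hence
\[\xi-\frac{r^*r_*\xi^{e+1}}{(e+1)c}=\kappa-\frac{r^*r_*\kappa^{e+1}}{(e+1)c}\]
is rational and of type $(1,1)$. So $\kappa$ has the required form.

Fix a K\"ahler class $\omega$. Choose a $\Qq$-divisor $\Delta'\leq\Delta$ close to $\Delta$ with coefficients in $[0,1)$, and a K\"ahler class $\kappa=M+r^*\theta$ close to $\beta+\omega$. We may assume that $\delta=\Delta'+\kappa-\Delta-\beta$ and $2\omega-\delta$ are both K\"ahler. A general fiber $F$ is projective, since $M|_F$ is ample, and $(K_Y+\Delta'+M)|_F$ is big. By semicontinuity and Baire's theorem, one multiple of $K_Y+\Delta'+M$ has a nonzero section on all general fibers. By Lemma \ref{lem:pos1}, $K_r+\Delta'+\kappa$ is pseudo-effective. Hence so is $K_r+\Delta+\beta+2\omega$. Let $\omega$ tend to $0$.
\end{proof}

Finally, we recall the properties of the maximal rationally connected fibration. Its base is not uniruled by \cite{Cam92,GHS03}. The pseudo-effectivity below is then \cite{BDPP13} in the projective case and \cite[Theorem 1.1]{Ou25} in general. The statement on forms holds for every fibration with rationally connected general fibers.

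\begin{thm}\label{thm:mrc}
Every compact K\"ahler manifold has a K\"ahler model $Y$ with a fibration $Y\to R$ onto a compact K\"ahler manifold, possibly a point, such that $K_R$ is pseudo-effective and every holomorphic two-form on $Y$ is pulled back from $R$.
\end{thm}

\section{Proof of the main theorems}

\subsection{A discrepancy inequality}

In this subsection, horizontal and vertical always refer to the map induced by $\alpha$.

\begin{thm}\label{thm:key}
Let $(X,D_X)$ be a potentially lc pair in class $\cC$. Let $\alpha:X^0\to G$ be an admissible morphism of generic rank $k\geq1$, and let $\Omega\neq0$ be the pullback of an invariant $k$-form on $G$. Then $\di_X\Omega=-D_X^v$, and
\[\ord_Q\Omega\leq a(Q,X,D_X)\]
for every vertical prime divisor $Q$ over $X$.
\end{thm}
\begin{proof}
Step 1. We choose models. Fix $Q$ and a smooth complete fan $\Sigma$. Let $Y_0$ be a K\"ahler model of $X$ which contains $Q$ and on which $\alpha$ extends to a morphism $Y_0\to G_\Sigma$. Let $Z$ be a K\"ahler model of the Stein factorization of this morphism, so that $\dim Z=k$. After blowing up $Y_0$, we have fibrations $Y_0\to Z$ and $Y_0\to R$, with $R$ as in Theorem \ref{thm:mrc}.

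Apply Hironaka's flattening theorem \cite{Hir75} to the fibration in the Stein factorization of $Y_0\to Z\times R$, and then resolve the base and the total space. We obtain a K\"ahler model $Y\to Y_0$ and fibrations of compact K\"ahler manifolds
\[f:Y\xrightarrow{\ r\ }V\xrightarrow{\ h\ }Z,\qquad p:V\to R,\]
such that
\begin{itemize}
\item $(h,p):V\to Z\times R$ is generically finite onto its image,
\item the reduced preimage $H_V$ of $H$ in $V$ is an snc divisor, and
\item every $r$-exceptional divisor is exceptional over $Y_0$.
\end{itemize}
Every holomorphic two-form on $Y$, or on a K\"ahler model of $Y$, is pulled back from $R$ and hence from $V$. Let $\pi:Y\to X$ be the induced morphism and put $\Delta_Y=(B_Y^h)_+$. Then
\begin{equation}\label{eq:push}
\pi_*(\Delta_Y-B_Y)=-D_X^v .
\end{equation}
A prime divisor on $X$ which is mapped into $H$ is vertical and does not meet $X^0$. So it has coefficient $1$ in $D_X^v$.

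Step 2. We show that $K_r+\Delta_Y+L_Y$ is pseudo-effective. Let $\omega$ be a K\"ahler class on $Y$, and take $\nu:Y'\to Y$ and $J$ as in Lemma \ref{lem:plc}(1). Set
\[\Delta=\bigl((B_{Y'}+J)^h\bigr)_+,\qquad\beta=\nu^*(L_Y+\omega)-J .\]
Then $K_{Y'}+\Delta+\beta=\nu^*\omega+(\Delta-B_{Y'}-J)$. The negative part of the last divisor is vertical over $Z$, so it misses a general fiber of $r\circ\nu$. Hence Lemma \ref{lem:pos2} applies, and $K_{r\circ\nu}+\Delta+\beta$ is pseudo-effective. Since $\Delta\leq(B_{Y'}^h)_++J$, the class $K_{r\circ\nu}+(B_{Y'}^h)_++\nu^*(L_Y+\omega)$ is pseudo-effective. Push it forward to $Y$ and let $\omega$ tend to $0$.

Step 3. We show that $K_V+H_V$ has the class of an effective $\Qq$-divisor. At a general point of $V$, the cotangent space is spanned by $p^*\Omega^1_R$ and the pullbacks of invariant one-forms on $G$. Taking the wedge product with $\dim V-\dim R$ suitable invariant forms gives a nonzero morphism $p^*K_R\to K_V+H_V$. Hence the class $K_V+H_V$ contains a closed positive current $\Theta$.

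Put $F_1=r^*H_V-\Ram(r)+\Delta_Y-B_Y$. As classes,
\[F_1=(K_r+\Delta_Y+L_Y)+r^*(K_V+H_V).\]
By \eqref{eq:log}, applied to a local generator of $K_V+H_V$, the coefficients of $r^*H_V-\Ram(r)$ are at most $1$. They can be positive only over $H$. So $\pi_*F_1\leq0$, by \eqref{eq:push} and the remark after it. By Step 2 and Lemma \ref{lem:rigid}, we have $r^*\Theta\leq[F_1]$. Therefore $\Theta$ vanishes near every regular value of $r$ whose fiber is not contained in $\Supp F_1$. Thus $\Theta$ is supported on a proper analytic subset, and by the support theorem it is an effective $\Rr$-divisor. Its class is rational, and a nonempty rational polyhedron has a rational point. So there is an effective $\Qq$-divisor $E_V$ in the same class.

Step 4. The $\Qq$-line bundle $M=E_V-K_V-H_V$ has class zero. As $H_V$ misses the general fibers of $h$, a fixed multiple of $K_V+M$ has a nonzero section on them. Lemma \ref{lem:pos1}, with $\Delta=0$ and $\theta=0$, shows that $K_h$ is pseudo-effective.

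Step 5. By definition,
\[K_f=K_r+r^*K_h+\bigl(\Ram(r)+r^*\Ram(h)-\Ram(f)\bigr).\]
We claim that the last divisor has nonnegative coefficient along every prime divisor $P$ which is not $r$-exceptional. Near a general point of $r(P)$, write the pullback of a local generator of $K_Z$ as $s\eta$, where $s$ is an equation of $\Ram(h)$. Since $r(P)$ has codimension at most one, the $k$-form $\eta$ does not vanish at this point. Choose a holomorphic form $\eta'$ such that $\eta\wedge\eta'$ generates $K_V$. Then
\[\mult_P(\Ram(f)-r^*\Ram(h))=\ord_Pr^*\eta\leq\ord_Pr^*(\eta\wedge\eta')=\mult_P\Ram(r),\]
which is the claim. By Steps 2 and 4, there is an effective $r$-exceptional divisor $E$ such that $K_f+\Delta_Y+L_Y+E$ is pseudo-effective. By Step 1, $E$ is exceptional over $X$ and does not contain $Q$.

The form $\Omega$ is the pullback of a meromorphic form of top degree on $Z$. Hence $K_f=K_Y-\di_Y\Omega$, and the divisor
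\[F_2=\Delta_Y-B_Y-\di_Y\Omega+E\]
is pseudo-effective. The poles of $\Omega$ are simple and lie over $H$. So $\pi_*F_2=-D_X^v-\di_X\Omega\leq0$. Lemma \ref{lem:rigid} gives $\pi_*F_2=0$ and $F_2\geq0$. The first statement is $\di_X\Omega=-D_X^v$. The second gives
\[0\leq\mult_QF_2=a(Q,X,D_X)-\ord_Q\Omega.\qedhere\]
\end{proof}

Theorem \ref{thm:key} concerns global divisors over $X$, while local stability involves divisors defined only locally on the base. In the next proof we connect the two through ideals cosupported at a point.

\begin{cor}\label{cor:sublc}
Let $(X,D_X)$ be a potentially lc pair in class $\cC$ and let $\alpha:X^0\to G$ be admissible and dominant. Let $\Sigma$ be a smooth complete fan, and let $Y$ be a resolution of $X$ on which $\alpha$ extends to a morphism $f:Y\to G_\Sigma$. For every reduced snc divisor $\Lambda$ on an open subset $U\subset G_\Sigma$, the sub-pair $(Y,B_Y+f^*(\Lambda-H))$ is sub-lc over $U$.
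\end{cor}
\begin{proof}
Put $B=B_Y-f^*H$, so that $(Y,B)$ is sub-lc. We may assume that $\dim G\geq1$, and that $\Lambda=\di\lambda$ and $H|_U=\di s$ for holomorphic functions $\lambda,s$ on $U$. Let $\Omega_G$ be an invariant volume form. The form $s\Omega_G/\lambda$ is logarithmic on $(U,\Lambda)$. Let $Q$ be a prime divisor over $Y$ whose center is a point of $f^{-1}U$. It is vertical, so Theorem \ref{thm:key} and \eqref{eq:log} give
\begin{equation}\label{eq:point}
a(Q,Y,B)+1\geq\ord_Qf^*\Omega_G+\ord_Qf^*s+1\geq\ord_Qf^*\lambda .
\end{equation}

Suppose that $(Y,B+f^*\Lambda)$ is not sub-lc over $U$. Then some modification of an open subset of $f^{-1}U$ contains a prime divisor $P$ with $a(P,Y,B)+1<\ord_Pf^*\lambda$. We may assume that the center of $P$ is a point $y$. Indeed, one can blow up a general point of $P$, and then repeatedly the intersection of $P$ with the last exceptional divisor, as in \cite[Corollary 2.31]{KM98}.

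For $l\gg0$, the ideal $\mathfrak a=(f^*\lambda)+\mathfrak m_y^l$ satisfies $\ord_P\mathfrak a=\ord_Pf^*\lambda$. It is cosupported at $y$, so it extends to a coherent ideal on $Y$. The triple $(Y,B,\mathfrak a)$ is not sub-lc. Hence a global log resolution contains a prime divisor $Q$ with $a(Q,Y,B)+1<\ord_Q\mathfrak a$. Since $(Y,B)$ is sub-lc, the center of $Q$ is $y$. As $\ord_Q\mathfrak a\leq\ord_Qf^*\lambda$, this contradicts \eqref{eq:point}.
\end{proof}

\subsection{Extension to a dlt modification}

Let $\alpha:X^0\to G$ be admissible, and let $N$ be the cocharacter lattice of $T$. A local trivialization of $G\to A$ turns each character $u\in N^\vee$ into a meromorphic function $\chi^u$ on $G_\Sigma$ over an open subset of $A$. A change of trivialization multiplies $\chi^u$ by a unit pulled back from $A$. On a resolution of $X$, the meromorphic map to the torus $A$ is holomorphic. Hence each prime divisor $Q$ over $X$ defines a vector $\tau(Q)\in N$ by
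\[\langle u,\tau(Q)\rangle=\ord_Q\alpha^*\chi^u .\]

\begin{prop}\label{prop:model}
Let $(X,D_X)$ be a compact lc pair, let $\alpha:X^0\to G$ be admissible, and let $\Sigma$ be a smooth complete fan. There is a projective bimeromorphic morphism $\mu:W\to X$ such that
\begin{enumerate}
\item $(W,D_W=\mu_*^{-1}D_X+\Ex(\mu))$ is $\Qq$-factorial dlt and $K_W+D_W=\mu^*(K_X+D_X)$,
\item $\mu^{-1}(X^0)=W\setminus\lf D_W\rf$, and
\item $\alpha\circ\mu$ extends to a morphism $g:W\to G_\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Steps 1 and 2 are versions of the usual construction of dlt modifications (cf. \cite{Fuj21}). The toric extension criterion in Step 3 is used in \cite[Section 2]{Zhu26} when $\alpha$ is proper.

Step 1. Let $\pi:Y_1\to X$ be a projective log resolution, and put $D_{Y_1}=\pi_*^{-1}D_X+\Ex(\pi)$. Write $K_{Y_1}+D_{Y_1}=\pi^*(K_X+D_X)+E$, with $E\geq0$ exceptional. Let $\epsilon\in(0,1)$ be rational and smaller than every nonzero coefficient of $E$. Apply Theorem \ref{thm:mmp} to $(Y_1,D_{Y_1}-\epsilon\lf D_{Y_1}\rf)$. Let $\pi_1:X_1\to X$ be the minimal model, let $D_1$ and $E_1$ be the pushforwards of $D_{Y_1}$ and $E$, and set $S_1=\lf D_1\rf$.

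The divisor $E_1-\epsilon S_1$ is nef over $X$, and its pushforward to $X$ is $-\epsilon\lf D_X\rf$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $\epsilon S_1-E_1$ is effective and its support is a union of fibers of $\pi_1$. By the choice of $\epsilon$, we have $E_1=0$. So $(X_1,D_1)$ is crepant over $(X,D_X)$. It is klt outside $S_1$, hence $S_1=\pi_1^{-1}\nklt(X,D_X)$.

Step 2. Choose a projective log resolution $p:Y\to X_1$ of $(X_1,D_1)$ on which $\alpha$ extends to a morphism $f:Y\to G_\Sigma$. For each $p$-exceptional divisor whose coefficient in $B_Y$ is less than $1$, replace this coefficient by a larger rational number in $(0,1)$. Call the resulting boundary $\Delta$. For small rational $\eta>0$, the pair $(Y,\Delta-\eta p^*S_1)$ is klt. Its MMP over $X_1$, given by Theorem \ref{thm:mmp}, is also a $(K_Y+\Delta)$-MMP. So it ends with a $\Qq$-factorial dlt pair $(W,D_W)$, and by the negativity lemma it contracts $\Delta-B_Y$. This gives (1). The preimage of $S_1$ in $W$ is the support of a $\Qq$-Cartier divisor. Each of its components is exceptional over $X_1$ or is a component of $S_1$, so it lies in $\lf D_W\rf$. Conversely, $\lf D_W\rf$ maps into $\nklt(X,D_X)$. This gives (2).

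Discrepancies increase strictly over the locus where a step of the MMP is not an isomorphism \cite[Lemma 3.38]{KM98}. Since $(Y,\Delta)$ is lc, $Y\dashrightarrow W$ is an isomorphism over a general point of every lc center of $(W,D_W)$. The components of any intersection of components of $\lf D_W\rf$ are lc centers \cite[Theorem 4.16]{Kol13}. Therefore, if some components of $\lf D_W\rf$ have a common point, so do their strict transforms on $Y$.

Step 3. By Lemma \ref{lem:descent}, $W\dashrightarrow A$ is a morphism. By (2), $g$ is a morphism to $G$ outside $\lf D_W\rf$. Let $w\in\lf D_W\rf$, and let $P_1,\dots,P_s$ be the components of $\lf D_W\rf$ through $w$. By Step 2, their strict transforms contain a common point $y\in Y$. Choose a cone $\sigma\in\Sigma$ such that $f(y)$ lies in $G\times^TT_\sigma$, where $T_\sigma$ is the affine toric chart of $\sigma$. For $u\in\sigma^\vee\cap N^\vee$, the function $f^*\chi^u$ is holomorphic at $y$. So $\langle u,\tau(P_i)\rangle\geq0$ for all $i$.

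Now trivialize $G\to A$ near the image of $w$. For $u\in\sigma^\vee\cap N^\vee$, the meromorphic function $g^*\chi^u$ is, near $w$, a unit outside $\bigcup P_i$, and it has no pole along any $P_i$. Since $W$ is normal, it is holomorphic at $w$. Hence $g$ is a morphism near $w$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We prove both theorems for any primitive morphism $\alpha:X^0\to G$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Step 1. We show that $\alpha$ is dominant. Let $k$ be its generic rank. At a general point, the image of $d\alpha$ is a $k$-dimensional subspace of $\Lie G$. We claim that this subspace is constant. This is clear if $k=0$. Otherwise, let $\omega_1,\dots,\omega_q$ be a basis of the invariant one-forms, and put $\Omega_I=\alpha^*\bigwedge_{i\in I}\omega_i$ for $|I|=k$. These forms come from the $k$-dimensional image, so the ratio of two nonzero ones is a meromorphic function on $X$. By Theorem \ref{thm:key}, it has neither zeros nor poles, so it is constant. These ratios are the Pl\"ucker coordinates of the image of $d\alpha$, and the claim follows.

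Call this subspace $\mathfrak h$. Since $X^0$ is normal, its fundamental group is generated by loops in the smooth locus. So the image of $\pi_1(X^0)$ in $\pi_1(G)\subset\Lie G$ lies in $\mathfrak h$. Since $\alpha$ is primitive and $\pi_1(G)$ spans $\Lie G$, we get $\mathfrak h=\Lie G$.

Step 2. Take $\mu:W\to X$ and $g$ as in Proposition \ref{prop:model}. By Step 1, $g$ is surjective. Corollary \ref{cor:sublc}, applied to a resolution of $W$, shows that $(W,D_W+g^*(\Lambda-H))$ is sub-lc over $U$. In particular, $g$ is locally stable over $G$. The variety $W$ is klt, hence Cohen--Macaulay, so Lemma \ref{lem:fibers} applies over $G$.

Step 3. Let $g^{-1}G\to G'\to G$ be the Stein factorization. The fibers over $G$ are reduced, so each of their connected components contains a smooth point. At such a point the flat morphism $g$ is a submersion. Hence the finite morphism $G'\to G$ has a local section through every point of $G'$. Since $G'$ is normal, hence locally irreducible, $G'\to G$ is \'etale. The homomorphism $\pi_1(\mu^{-1}X^0)\to\pi_1(X^0)$ is surjective because $X^0$ is normal, and $\alpha$ is primitive. So $G'=G$. As $G_\Sigma$ is normal, all fibers of $g$ are connected. This proves (1).

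Step 4. The divisor $g^{-1}H$ does not meet $\mu^{-1}X^0$, so it is contained in $\lf D_W\rf$. A vertical component of $D_W$ meeting $g^{-1}G$ would contain a component of a fiber over $G$, for dimension reasons. This is excluded by Lemma \ref{lem:fibers}(1). Hence $D_W^v=g^{-1}H$, which proves (2). Finally, let $P\subset G_\Sigma$ be a prime divisor. The lc threshold of $g^*P$ over a general point of $P$ is $0$ if $P\subset H$, by (2). Otherwise it is $1$, by Step 2 and $D_W\geq0$. So the discriminant is $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $W$ be as above and let $t\in G$. The fiber $W_t$ is nonempty, compact and connected. By Lemma \ref{lem:fibers}(2), $W_t\setminus\lf D_W\rf$ is nonempty and connected. Since $\mu^{-1}(X^0)=W\setminus\lf D_W\rf$, we have
\[\alpha^{-1}(t)=\mu(W_t\setminus\lf D_W\rf).\]
So $\alpha^{-1}(t)$ is nonempty and connected. For general $t$, the fiber $W_t$ is normal and connected, hence irreducible. This proves (1) and (2).

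The morphism $W\setminus\lf D_W\rf\to X^0$ is proper, bimeromorphic and crepant. Hence local stability of $g$ over $G$ implies local stability of $\alpha$. Since $(X^0,D_X|_{X^0})$ is klt, $X^0$ is Cohen--Macaulay, and Lemma \ref{lem:fibers}(1) gives the rest of (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Step 1. We choose the fan. Let $(W,D_W)$ be a model given by Theorem \ref{thm2} for some fan. Let $C$ be an lc center of $(W,D_W)$, and let $P_1,\dots,P_s$ be the components of $\lf D_W\rf$ containing it. Define a linear map
\[\tau_C:\Rr^s\to N_\Rr,\qquad e_i\mapsto\tau(P_i).\]
There are finitely many cones $\tau_C(\Rr^s_{\geq0})$, and they are rational polyhedral. Choose a smooth projective fan $\Sigma$ such that each of them is a union of cones of $\Sigma$. For instance, take a smooth projective refinement of the fan of a large enough arrangement of rational hyperplanes.

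Let $\gamma:\Gamma\to X$ and $g_\Gamma:\Gamma\to G_\Sigma$ be the projections of the normalized graph, and put $D_\Gamma=\gamma_*^{-1}D_X+\Ex(\gamma)$. The model given by Theorem \ref{thm2} for $\Sigma$ has a bimeromorphic morphism to $\Gamma$. Hence $g_\Gamma$ is a fibration, and
\[K_\Gamma+D_\Gamma=\gamma^*(K_X+D_X),\qquad D_\Gamma^v=g_\Gamma^{-1}H .\]

Step 2. Let $Q$ be a component of $g_\Gamma^{-1}H$. We show that a general point of $Q$ maps to the smooth locus of $H$. Let $\sigma\in\Sigma$ be the cone whose relative interior contains $\tau(Q)$. A general point of $Q$ maps to the stratum of $G_\Sigma$ corresponding to $\sigma$. So $\sigma\neq0$, and we must show that $\sigma$ is a ray.

The divisor $Q$ is an lc place of the dlt pair $(W,D_W)$. So it is a monomial valuation, with some weight $w\in\Zz^s_{>0}$, along an lc center $C$, and $\tau(Q)=\tau_C(w)$. By the choice of $\Sigma$, we have $\sigma\subset\tau_C(\Rr^s_{\geq0})$. Near a general point of $C$, choose coordinates with $P_i=(x_i=0)$ and trivialize $G\to A$. Then $\chi^u$ pulls back to a unit times $\prod_ix_i^{\langle u,\tau(P_i)\rangle}$. The units define a holomorphic map to $T$, and they can be removed by the action of $T$ on $T_\Sigma$. So, over this neighborhood, the normalized graph $\Gamma_W$ of $W\dashrightarrow G_\Sigma$ is the toric modification given by the cones
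\[\Rr^s_{\geq0}\cap\tau_C^{-1}(\delta),\qquad\delta\in\Sigma,\]
and their faces. There is a bimeromorphic morphism $\Gamma_W\to\Gamma$, so $Q$ is a divisor on $\Gamma_W$. Hence $w$ spans a ray of this subdivision. But $w$ is interior to $\Rr^s_{\geq0}$ and $\tau_C(w)$ is in the relative interior of $\sigma$, so $w$ lies in the relative interior of $\Rr^s_{\geq0}\cap\tau_C^{-1}(\sigma)$. This cone is therefore a ray. It maps onto $\sigma$, so $\sigma$ is a ray.

Step 3. Let $m$ be a common multiple of the multiplicities $m_Q$ of the components $Q$ of $g_\Gamma^*H$. Let $\rho:X'\to\Gamma$ be the normalized base change by $[m]$. Since $[m]$ is finite and flat and $g_\Gamma$ is a fibration, $X'$ is irreducible and $g'$ is a fibration. The cover $\rho$ is \'etale outside $g_\Gamma^{-1}H=D^v_\Gamma$. By the ramification formula,
\[K_{X'}+D'+g'^{-1}H=\rho^*(K_\Gamma+D_\Gamma).\]
By Step 2, near a general point of $Q$ an equation $z$ of the smooth divisor $H$ pulls back to $x^{m_Q}$, where $x$ is an equation of $Q$, and $[m]$ is given by $z=y^m$. The branches of $y^m=x^{m_Q}$ are $x=\zeta y^{m/m_Q}$ with $\zeta^{m_Q}=1$, and $y$ vanishes to order one on each. Hence $g'^*H=g'^{-1}H$ is reduced. In particular, $K_{X'}+D'$ is $\Qq$-Cartier.

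By Lemma \ref{lem:plc}(2), the pair $(X',D'+g'^*H)$ is potentially lc. The morphism $g'$ restricts to a dominant admissible morphism from its klt locus to $G$. Corollary \ref{cor:sublc}, applied to this pair, says that
\[(X',D'+g'^*H+g'^*(\Lambda-H))=(X',D'+g'^*\Lambda)\]
is lc over $U$ for every reduced snc divisor $\Lambda$ on an open set $U\subset G_\Sigma$. So $g':(X',D')\to G_\Sigma$ is locally stable.

If $X$ is projective, then $g'$ is algebraic. If $(X,D_X)$ is $\Qq$-factorial dlt, then for small $\epsilon>0$ the crepant pullback to $X'$ of the klt pair $(X,D_X-\epsilon\lf D_X\rf)$ has effective boundary, so $X'$ is Cohen--Macaulay. In both cases Lemma \ref{lem:fibers}(1) gives the last assertion.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{thm2} to the primitive morphism $X^0\to\Alb(X)$, for which $H=0$. We get a crepant model $(W,D_W)\to(X,D_X)$ such that $(W,D_W)\to\Alb(X)$ is a locally stable fibration. It is flat by Lemma \ref{lem:fibers}(1). Hence $(X,D_X)\to\Alb(X)$ is a locally stable fibration. Its fibers are images of fibers of $W$, so they have pure dimension $\dim X-\dim\Alb(X)$. The last assertion is Lemma \ref{lem:fibers}(1).
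\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The inequality follows from Theorem \ref{thm1}(1). Assume that $\dim G=\dim X>0$. Then $\alpha$ is flat and every fiber is one reduced point, so $\alpha$ is an isomorphism. All divisors are vertical, so Theorem \ref{thm:key} gives $\di_X\alpha^*\Omega_G=-D_X$. Hence $D_X$ is integral, so reduced, and $K_X+D_X\sim0$.

Take $\Sigma$, $\Gamma$ and $X'$ as in Theorem \ref{thm3}. By Proposition \ref{prop:model}, applied with a point as the semi-torus, $(X',D')$ has a $\Qq$-factorial dlt modification. It is Cohen--Macaulay and locally stable over $G_\Sigma$, so it is flat, and therefore finite, over $G_\Sigma$. Thus $X'\to G_\Sigma$ and $\Gamma\to G_\Sigma$ are finite. The latter is bimeromorphic, so it is an isomorphism. We obtain a bimeromorphic morphism $G_\Sigma\to X$ onto a normal variety. By Blanchard's lemma \cite[Section 2.4]{Akh95}, the action of the connected group $G$ on $G_\Sigma$ descends to $X$.
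\end{proof}

\begin{thebibliography}{MWWZ25}

\bibitem[AK00]{AK00} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[Akh95]{Akh95} D. Akhiezer, \emph{Lie group actions in complex analysis}, Vieweg, 1995.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFPT24]{BFPT24} F. Bernasconi, S. Filipazzi, Zs. Patakfalvi and N. Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, arXiv:2407.17260.

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

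\bibitem[BP10]{BP10} B. Berndtsson and M. P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[Cam92]{Cam92} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Cao17]{Cao17} J. Cao, \emph{Ohsawa--Takegoshi extension theorem for compact K\"ahler manifolds and applications}, in Complex and symplectic geometry, Springer INdAM Ser. 21, 2017; arXiv:1404.6937.

\bibitem[Cao19]{Cao19} J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[CH24]{CH24} B. Claudon and A. H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, preprint, 2024.

\bibitem[CP16]{CP16} S. R. Choi and J. Park, \emph{Potentially non-klt locus and its applications}, Math. Ann. 366 (2016).

\bibitem[CP19]{CP19} F. Campana and M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

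\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[DHP24]{DHP24} O. Das, C. Hacon and M. P\u{a}un, \emph{On the 4-dimensional minimal model program for K\"ahler varieties}, Adv. Math. 443 (2024).

\bibitem[FGSW26]{FGSW26} X. Fu, B. Guo, J. Song and J. Wang, \emph{Fundamental groups of compact K\"ahler varieties with nef anticanonical bundle}, arXiv:2602.07420.

\bibitem[Fuj21]{Fuj21} O. Fujino, \emph{Cone theorem and Mori hyperbolicity}, preprint, 2021.

\bibitem[Fuj22]{Fuj22} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[FW26]{FW26} X. Fu and J. Wang, \emph{On a conjecture of Demailly--Peternell--Schneider: the K\"ahler case}, arXiv:2608.20679.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

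\bibitem[GR56]{GR56} H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956).

\bibitem[Har62]{Har62} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).

\bibitem[Hir75]{Hir75} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem[Iit76]{Iit76} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KR24]{KR24} S. Kebekus and E. Rousseau, \emph{The Albanese of a $\cC$-pair}, arXiv:2410.00405.

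\bibitem[LTZZ10]{LTZZ10} S. Lu, Y. Tu, Q. Zhang and Q. Zheng, \emph{On semistability of Albanese maps}, Manuscripta Math. 131 (2010).

\bibitem[MW21]{MW21} S. Matsumura and J. Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MWWZ25]{MWWZ25} S. Matsumura, J. Wang, X. Wu and Q. Zhang, \emph{Compact K\"ahler manifolds with nef anti-canonical bundle}, preprint, 2025.

\bibitem[NW14]{NW14} J. Noguchi and J. Winkelmann, \emph{Nevanlinna theory in several complex variables and Diophantine approximation}, Springer, 2014.

\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[Zha05]{Zha05} Q. Zhang, \emph{On projective varieties with nef anticanonical divisors}, Math. Ann. 332 (2005).

\bibitem[Zhu25]{Zhu25} Y. Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi--Yau pairs}, arXiv:2511.14580.

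\bibitem[Zhu26]{Zhu26} Y. Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi--Yau pairs II}, arXiv:2610.32782.

\end{thebibliography}

\end{document}
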